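# Poles of Determinants for Quantum Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which products $\prod_k\zeta_k^{-m_k}$ of dynamical zeta functions with semiclassical weights are entire for the 3-disk repeller. For all but countably many non-eclipsing disk spacings they are exactly the products of Cvitanović–Vattay determinants, and every other product has infinitely many poles. In particular the quantum Fredholm determinant is not entire, although for the Dirichlet problem its half-plane of analyticity is strictly larger than that of the quantum Selberg zeta function.

&nbsp;

Periodic orbit theory computes resonances as zeros of Euler products, and the poles of such a product limit the reach of its cycle expansion. For analytic hyperbolic maps the classical Fredholm determinant has no poles [1,2]. Eckhardt and Russberg [3] found numerically that the quantum Selberg (Gutzwiller–Voros) zeta function of the 3-disk repeller does have them. This led Cvitanović and Rosenqvist [4] to introduce the quantum Fredholm determinant, and to conjecture that it is analytic in a larger domain, and even entire. In this note we prove the first assertion and disprove the second for the 3-disk repeller, apart from countably many disk spacings. Both results come from a theorem that covers all products of this kind at once.

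Take three disks of unit radius with centers at mutual distance $R>4/\sqrt3$, so that no disk meets the convex hull of the other two. A bounce has symbol 0 if the particle returns to the disk it came from, and symbol 1 otherwise. Each periodic binary sequence labels one cycle of the symmetry reduced flow [5,6]. The two symbols permute the ordered pairs of disks and generate the group $S_3$. Let $\Gamma_0,\Gamma_1$ be their matrices in a real orthogonal representation $V$, so that $\Gamma_0^2=\Gamma_1^3=1$ and $\Gamma_0\Gamma_1\Gamma_0=\Gamma_1^{-1}$. The dynamical zeta functions are

$$
1/\zeta_k=\prod_p\det\left(1-t_p\Gamma_p/\Lambda_p^k\right),\qquad t_p=z^{n_p}e^{-sT_p}|\Lambda_p|^{-\gamma}. \tag{1}
$$

Here $p$ runs over prime cycles, $n_p$ is the number of bounces, $T_p$ the length, $\Lambda_p$ the expanding eigenvalue with its sign, and $\Gamma_p$ the product of the matrices along the cycle. The trivial representation gives the $A_1$ subspace studied in ref. [4], and the regular representation gives the unreduced repeller [6]. The quantum weight has $\gamma=1/2$ and wave number $\mathrm{i}s$, with $z=-1$ for Dirichlet and $z=1$ for Neumann boundary conditions. The classical weight has $\gamma=1$.

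For any integer sequence $m=(m_k)$ of at most polynomial growth, put

$$
\Delta_m(z,s)=\prod_{k\ge0}\zeta_k^{-m_k}=\sum_{n\geq0}C_n(s)z^n. \tag{2}
$$

The quantum Selberg zeta function $Z$ has $m_k=1$, and the quantum Fredholm determinant $F$ has $m_k=k+1$.

Further numerical support for the larger domain of $F$ was given in ref. [7]. Cvitanović and Vattay [8] then extended the dynamics to tangent directions and obtained the determinants

$$
D_k=\exp\left(-\sum_p\sum_{r\ge1}\frac1r\,
\frac{(t_p/\Lambda_p^k)^r\,\operatorname{tr}\Gamma_p^r}{(1-\Lambda_p^{-r})^2(1-\Lambda_p^{-2r})}\right), \tag{3}
$$

which are entire (see also Fried [9]). Comparing logarithms gives

$$
\Delta_m=\prod_{k\ge0}D_k^{e_k},\qquad
\sum_ke_kx^k=(1-x)^2(1-x^2)\sum_km_kx^k. \tag{4}
$$

On bounded sets $\log D_k$ decays exponentially in $k$, so (4) continues $\Delta_m$ meromorphically. For example,

$$
\frac1{\zeta_0}=\frac{D_0D_3^2}{D_1^2D_4},\qquad Z=\frac{D_0D_3}{D_1D_2},\qquad F=\frac{D_0}{D_2}. \tag{5}
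$$

The same extension underlies the meromorphic continuation of $Z$ for smooth contact Anosov flows by Faure and Tsujii [10], and for smooth convex obstacles by Chaubet and Petkov [11].

Are the poles suggested by (5) really there? The quotients alone cannot tell: for $\gamma=1$ the formula $F=D_0/D_2$ still holds, yet every zero of $D_2$ cancels. Ref. [8] reports a pole of the quantum $F$ in computations for a Hénon map. Ref. [11] proves that the Dirichlet $Z'/Z$ has a pole for analytic obstacles, but this does not distinguish a pole of $Z$ from a zero. We know of no earlier proof that $Z$ or $F$ has a pole for a billiard. Our result is the following.

*Fix $\gamma>0$ with $\gamma\ne1$, a representation $V$, and $z_0=\pm1$. There is a countable set $\mathcal E$, independent of $m$, such that for $R\notin\mathcal E$ the function $\Delta_m(z_0,\cdot)$ is entire if and only if all $e_k\geq0$. More precisely, suppose that $k$ is the first index with $e_k<0$.*

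**(A)** *For $R\notin\mathcal E$ the function $\Delta_m(z_0,\cdot)$ has infinitely many poles, and $\limsup_n|C_n(s)|^{1/n}>0$ for all but countably many $s\in\mathbb C$.*

**(B)** *Let $s_k$ be the abscissa of convergence of $\sum_{p,r}r^{-1}(e^{-sT_p}|\Lambda_p|^{-\gamma-k})^r$. Then $\Delta_m(z_0,\cdot)$ is holomorphic for $\operatorname{Re}s>s_k$. For every sufficiently large $R$ it has at least $\mathrm{const}\cdot R$ poles with $\operatorname{Re}s=s_k+O(1/R)$, and $Rs_k=-(\gamma+k)\log R+O(1)$.*

**(C)** *For the unreduced repeller with $z_0=(-1)^k$, and all $R$ outside a discrete subset of $(4/\sqrt3,\infty)$, there is a pole of order exactly $|e_k|$ at $s_k$.*

Hyperbolicity gives $s_0>s_1>\cdots$, and $D_j(z_0,s)\neq0$ for $\operatorname{Re}s>s_j$. Hence the "if" part and the holomorphy in (B) follow from (4). The new content is the existence of the poles. Call a zero of $D_k$ *unshared* if no $D_j$ with $j\ne k$ vanishes there. When $e_k<0$, each unshared zero of $D_k$ is a pole of $\Delta_m$.

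To find unshared zeros we write $D_k$ as the determinant of an explicit matrix, reduce the question to finite matrices as $R\to\infty$, and then continue in $R$. Large separation limits have been used before for the leading zeros [12,13]. Here we need them at every depth. Throughout, $A$ denotes a large constant whose value may change.

Put $\epsilon=1/R$ and $\kappa=-\epsilon/2$. Let $\alpha_i$ be the symbol of bounce $i$, and set $\varrho_i=2\alpha_i-1$. Let $\phi_i$ be the angle from the outward normal to the outgoing ray, and $\theta_i$ the angle from the line of centers to that ray. Reverse the signs of both angles when the flight runs counterclockwise around the triangle. Comparing angular momenta about successive centers and using the law of reflection, we get

$$
\sin\theta_i=\epsilon(\sin\phi_i-\varrho_{i+1}\sin\phi_{i+1}),\qquad
2\phi_i=\frac{\pi\alpha_i}3+\theta_i-\varrho_i\theta_{i-1}. \tag{6}
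$$

The length of a cycle is $T=\sum_i(R\cos\theta_i-2\cos\phi_i)$.

Define $y_i$ by $\sin\epsilon y_i=\epsilon\sin\phi_i$, and put $\xi_i=\kappa\varrho_iy_{i-1}$ and $\eta_i=\kappa\varrho_{i+1}y_{i+1}$. At each bounce (6) becomes

$$
2\phi=\frac{\pi\alpha}3+\arcsin(\epsilon\sin\phi+\sin2\xi)+\arcsin(\epsilon\sin\phi+\sin2\eta). \tag{7}
$$

For each $\alpha$ this determines $\phi$, and hence $y=Y(\xi,\eta)$, as a holomorphic function of $(\xi,\eta,\epsilon)$ near the origin. A subscript $i$ will denote evaluation at bounce $i$. Differentiating (7) gives

$$
\frac{\partial_\xi Y_i}{\partial_\eta Y_i}=\frac{\cos\epsilon y_{i-1}\,\cos\theta_i}{\cos\epsilon y_{i+1}\,\cos\theta_{i-1}},
$$

so that $\prod_i\partial_\xi Y_i=\prod_i\partial_\eta Y_i$ around a cycle.

Since $\sin\theta_i=\sin2\eta_i-\sin2\kappa y_i$, there are holomorphic functions $J_1,J_2$ of $(\kappa y_i,\eta_i)$ with $\cos\theta_i=1+4\kappa y_i\eta_i+\kappa^2y_i^2J_1+\eta_i^2J_2$. Therefore

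$$
R\cos\theta_i=R+\left(-y_i\eta_i+\tfrac\epsilon4y_i^2J_1\right)+\left(-y_{i+1}\xi_{i+1}+\tfrac\epsilon4y_{i+1}^2J_2\right).
$$

The first bracket is a holomorphic function of $(\xi_i,\eta_i,\epsilon)$. The second is one of $(\xi_{i+1},\eta_{i+1},\epsilon)$, because $(\kappa y_i,\eta_i)=\varrho_{i+1}(\xi_{i+1},\kappa y_{i+1})$. Thus a cycle with $n$ bounces has $T=n(R-2)+\sum_i\tau_i$, where for each $\alpha$ the function $\tau(\xi,\eta,\epsilon)$ is holomorphic near the origin. At $\epsilon=0$ both $Y$ and $\tau$ depend only on $t=\xi+\eta$:

$$
Y=\sin\left(\frac{\pi\alpha}6+t\right),\qquad
\tau=\alpha(2-\sqrt3)+2S-tY,\qquad S(t)=\int_0^tY. \tag{8}
$$

We now write the operator of ref. [8] in a Taylor basis, using cross coordinates as in ref. [2]. Fix $j\geq0$ and put

$$
g=\gamma+j,\qquad U=\frac{\partial_\eta Y}{1-v\,\partial_\xi Y},\qquad W=e^{-s\tau}(1-v\,\partial_\xi Y)\,U^g .
$$

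Give a triple $\nu=(a,b,c)$ of nonnegative integers the *level* $|\nu|=a+b+2c$, and let $N$ be the diagonal matrix of levels. With square brackets denoting Taylor coefficients, define

$$
K^{(\alpha)}_{\nu\nu'}=(2\alpha-1)^{a+b}\,[\xi^a\eta^{b'}v^c]\;WY^{b+a'}U^{c'},\qquad
\mathcal K_j=(-1)^j\Gamma_0\otimes K^{(0)}+\Gamma_1\otimes K^{(1)}. \tag{9}
$$

Cauchy's estimates on a fixed small polydisk bound these entries by $e^{A(1+|s|)}A^{|\nu|+|\nu'|}$, uniformly for small complex $\epsilon$. Hence $\kappa^{N/2}\mathcal K_j\kappa^{N/2}$ has summable entries for small $\epsilon$, and the traces and determinants below converge.

To evaluate $\operatorname{tr}\prod_{i=1}^n\kappa^NK^{(\alpha_i)}$, write each coefficient as a Cauchy integral and sum the geometric series over all indices. The result is

$$
\oint\prod_{i=1}^n\frac{W_i\;d\xi_i\,d\eta_i\,dv_i/(2\pi \mathrm i)^3}
{(\xi_i-\kappa\varrho_iY_{i-1})(\eta_i-\kappa\varrho_{i+1}Y_{i+1})(v_i-\kappa^2U_{i-1})}.
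$$

The subtracted terms define a map $\Phi$ of the closed polydisk into its interior. Such a map has a unique fixed point, and the integral equals $\prod_iW_i/\det(1-\Phi')$ at that point [1]. For large real $R$, the $(\xi,\eta)$ components of the fixed point are those of the cycle $\alpha_1\ldots\alpha_n$.

The matrix $1-\Phi'$ is block triangular. The $(\xi,\eta)$ part of $\Phi$ factors through the variables $Y_i$. The corresponding block therefore has the same determinant as the linearized orbit equation

$$
f_i\mapsto f_i-\kappa\varrho_i\,\partial_\xi Y_i\,f_{i-1}-\kappa\varrho_{i+1}\,\partial_\eta Y_i\,f_{i+1}
$$

on $n$-periodic sequences. Since $v_i=\kappa^2U_{i-1}$, this operator is the composition of

$$
f_i\mapsto \tilde f_i=f_i-\kappa\varrho_{i+1}U_if_{i+1},\qquad
\tilde f_i\mapsto(1-v_i\partial_\xi Y_i)\tilde f_i-\kappa\varrho_i\,\partial_\xi Y_i\,\tilde f_{i-1}.
$$

The equation $\tilde f=0$ gives the growing solution of the linearized dynamics, so

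$$
1/\Lambda=\prod_i\kappa\varrho_iU_i . \tag{10}
$$

Using $\prod\partial_\xi Y_i=\prod\partial_\eta Y_i$, the two factors have determinants $1-\Lambda^{-1}$ and $(1-\Lambda^{-1})\prod_i(1-v_i\partial_\xi Y_i)$. The $v$ block has determinant $1-\prod_i\kappa^2\partial_vU_i=1-\Lambda^{-2}$. The trace is thus

$$
\frac{e^{-s\sum\tau_i}\,|\kappa^n\Lambda|^{-g}}{(1-\Lambda^{-1})^2(1-\Lambda^{-2})}.
$$

Summing over words and comparing with (3), we find for large $R$

$$
D_j=\det\left(1-\lambda_j^{-1}\kappa^N\mathcal K_j\right),\qquad
\lambda_j^{-1}=ze^{-s(R-2)}|\kappa|^\gamma\kappa^j. \tag{11}
$$

Expand (11) in principal minors. If $|I|$ is the sum of the levels in a finite index set $I$, then

$$
D_j=\sum_I(-\lambda_j)^{-\#I}\,\kappa^{|I|}\det(\mathcal K_j)_{II}. \tag{12}
$$

For $\#I=n$, Hadamard's inequality bounds the minor by $n^{n/2}e^{An(1+|s|)}A^{2|I|}$. There are $O(l^3)$ indices of level at most $l$, so $|I|\ge n^{4/3}/A-n$, and $\sum_Ix^{|I|}<\infty$ for $0<x<1$. The cycle expansion coefficients of $D_j$ therefore obey

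$$
|C_n(s)|\le\exp\left(An(1+|s|)-n^{4/3}/A\right), \tag{13}
$$

locally uniformly in large $R$.

Put $\sigma=\sqrt3/2$. In (10) we have $U_i=\sigma^{\alpha_i}+O(\epsilon)$, and also $T_p=n_p(R+O(1))$. Hence

$$
Rs_k=(\gamma+k)\log|\kappa|+\log(1+\sigma^{\gamma+k})+o(1). \tag{14}
$$

Next we examine $D_j$, for $j\le k$, on the scale of the leading zeros of $D_k$. Put $l=k-j$ and $\lambda=\lambda_k$, so that $\lambda_j=\lambda\kappa^l$. The term $I$ in (12) then carries the power $\kappa^{|I|-l\#I}$. This exponent takes its least value, say $-q_l$, exactly when $I$ contains every index of level less than $l$ and none of level greater than $l$.

It follows that $G_j(\lambda,s,\epsilon)=\kappa^{q_l}D_j$ is holomorphic at $\epsilon=0$, since each term is holomorphic there and the series converges uniformly on a circle around $\epsilon=0$. Its value is

$$
G_j(\lambda,s,0)=\det\left(\Pi_l-\lambda^{-1}\mathcal K_j^{[l]}\right). \tag{15}
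$$

Here $\mathcal K_j^{[l]}$ is $\mathcal K_j$ at $\epsilon=0$, truncated to levels at most $l$, and $\Pi_l$ projects onto level $l$.

By (8), the entries of $\mathcal K_j^{[l]}$ are polynomials in $s$ and $w=e^{(\sqrt3-2)s}$. For $j=k$ the matrix is

$$
M(w)=(-1)^k\Gamma_0+w\,\sigma^{\gamma+k}\,\Gamma_1 .
$$

The central step treats $w$ and $s$ as independent variables.

**(I)** *Let $j<k$, $w=\delta^3$ and $s=-1/(2\delta^2)$. For small $\delta>0$, the matrix $\mathcal K_j^{[l]}-\lambda\Pi_l$ is invertible for every eigenvalue $\lambda$ of $M(w)$.*

To prove this we first turn the matrix into a bilinear form on polynomials. Put $\beta=g-1$. Since $\beta>-1$ and $\beta\ne0$, none of the numbers $(\beta)_c=\beta(\beta+1)\cdots(\beta+c-1)$ vanishes. Give the variables $P,y,u$ the degrees $1,1,2$, and use (8) to define linear functionals

$$
\mu_\alpha(P^ay^bu^c)=(\beta)_c\;\partial_t^a\Big(e^{-s(2S-tY)}\,Y^b\,(Y')^{g+c}\Big)\Big|_{t=0}.
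$$

Expanding the factor $(1-vY')^{-\beta-c'}$ in (9) gives, at $\epsilon=0$,

$$
K^{(\alpha)}_{\nu\nu'}=w^\alpha(2\alpha-1)^{a+b}\,
\frac{\mu_\alpha\big(P^ay^bu^c\cdot P^{b'}y^{a'}u^{c'}\big)}{a!\,c!\,b'!\,(\beta)_{c'}} .
$$

After rescaling rows and columns, (I) asserts that the form

$$
B=(-1)^j\Gamma_0\otimes\mu_0(\check ff')+\delta^3\,\Gamma_1\otimes\mu_1(ff')-\lambda\,1\otimes\langle f,f'\rangle \tag{16}
$$

is nondegenerate on $V$-valued polynomials of degree at most $l$. Here $f,f'$ are the two arguments and $\check f(P,y,u)=f(-P,-y,u)$. The last pairing is $\langle P^ay^bu^c,P^by^au^c\rangle=a!\,b!\,c!\,(\beta)_c$ in degree $l$, and zero on all other pairs of monomials.

Introduce

$$
Q=\delta P+\frac y{2\delta},\qquad X=\delta P-\frac y{2\delta},\qquad Q_1=Q-\frac1{2\delta}.
$$

This splitting is analogous to the one used by Faure for prequantum linear maps [14]. With $t=\delta(q+x)$, the moments have the generating function

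$$
\mu_\alpha\big(e^{qQ+xX+vu}\big)=e^{S(t)/\delta^2-xY(t)/\delta}\;Y'(t)^g\,\big(1-vY'(t)\big)^{-\beta}. \tag{17}
$$

Let $E$ be the functional with generating function $e^{(q^2-x^2)/2}(1-v)^{-\beta}$. Taylor expansion of (17) gives, coefficient by coefficient,

$$
\mu_0=E+\delta^2E'+O(\delta^4),\qquad
\mu_1\big(e^{qQ_1+xX+vu}\big)=\sigma^ge^{\sigma(q^2-x^2)/2}(1-\sigma v)^{-\beta}+O(\delta). \tag{18}
$$

The first formula holds on monomials in $Q,X,u$ and defines $E'$.

The functional $E$ has orthogonal polynomials $\psi_{abc}=h_a(Q)\tilde h_b(X)L_c(u)$. Here $h_a$ and $\tilde h_b$ are the monic Hermite polynomials of variance $1$ and $-1$, and $L_c$ is the monic Laguerre polynomial of parameter $\beta-1$. Their norms are

$$
n_{abc}=E(\psi_{abc}^2)=(-1)^b\,a!\,b!\,c!\,(\beta)_c\neq0 .
$$

Summed over all degrees, the last pairing in (16) has generating function $e^{tr'+rt'}(1-vv')^{-\beta}$, where $t,r,v$ are dual to $P,y,u$. In the new variables this is $e^{qq'-xx'}(1-vv')^{-\beta}$. So the $\psi_{abc}$ are also orthogonal for $\langle\,,\rangle$, with norm $n_{abc}$ in degree $l$ and norm zero in lower degree.

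As $\Gamma_0$ is a symmetric involution, $\lambda=\chi+O(\delta^3)$ with $\chi=\pm1$. Split $V=V_+\oplus V_-$ so that $(-1)^k\Gamma_0=\pm\chi$ on $V_\pm$, and let $\mathbf e$ run over an orthonormal basis adapted to the splitting. Write $B=B_0+B_1+B_2$, where $B_1$ is the middle term of (16) and

$$
B_0=(-1)^j\Gamma_0\otimes E(\check ff')-\chi\,1\otimes\langle f,f'\rangle,\qquad
B_2=\delta^2(-1)^j\Gamma_0\otimes E'(\check ff')+O(\delta^3).
$$

The form $B_0$ is diagonal in the basis $\mathbf e\,\psi_{abc}$. A diagonal entry vanishes exactly when $\mathbf e\in V_+$ and $a+b+2c=l$.

We now choose a basis in which the three forms decouple. For each $\mathbf e$ and each $(b,c)$ with $d=l-b-2c\geq0$, put $d_1=\lfloor d/2\rfloor$, with one exception: put $d_1=1$ if $\mathbf e\in V_+$ and $d=1$. Let $d_0=d+1-d_1$. Apart from the exception, $d_0-d_1$ is 1 or 2. Take the vectors

$$
\begin{aligned}
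&\text{type 0:}&&\mathbf e\,\psi_{abc}\,(-2\delta Q_1)^{d_1},&&0\le a<d_0,\\
&\text{type 1:}&&\delta^{-3/2}\,\mathbf e\,\psi_{0bc}\,Q_1^a\,(2\delta Q)^{d_0},&&0\le a<d_1 .
\end{aligned}
$$

They form a basis because $Q_1^{d_1}$ and $Q^{d_0}$ are coprime. When $\mathbf e\in V_+$ and $d=0$, replace the single vector by $\delta^{-1}\mathbf e\,\psi_{0bc}$ and call it type 2.

Let $|f|_0$ be the largest modulus of a coefficient of $f$ in the variables $Q,X,u$. Let $|f|_1$ be $\delta^{3/2}$ times the same quantity in $Q_1,X,u$. By (18),

$$
B_0=O(|f|_0|f'|_0),\qquad B_1=O(|f|_1|f'|_1),\qquad B_2=O(\delta^2|f|_0|f'|_0).
$$

Since $2\delta Q-2\delta Q_1=1$, a type 0 vector has $|f|_1=O(\delta^{3/2+d_1-a})$ and a type 1 vector has $|f|_0=O(\delta^{-3/2+d_0-a})$. The sizes are as follows.

| vector | $\lvert f\rvert_0$ | $\lvert f\rvert_1$ |
|---|---|---|
| type 0 | $O(1)$ | $O(\delta^{1/2})$ |
| type 1, ordinary | $O(\delta^{1/2})$ | $O(1)$ |
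| type 1, exceptional | $O(\delta^{-1/2})$ | $O(1)$ |
| type 2 | $O(\delta^{-1})$ | $O(\delta^{1/2})$ |

The vectors in the last two rows are multiples of $\mathbf e\,\psi_{1bc}$ and $\mathbf e\,\psi_{0bc}$, of degree $l$ and with $\mathbf e\in V_+$. They therefore lie in the null space of $B_0$. Consequently the matrix of $B$ converges as $\delta\to0$ to a block diagonal matrix, whose blocks of types 0, 1, 2 come from $B_0$, $B_1$, $B_2$ respectively. We check that each block is invertible.

The type 0 block is $B_0$ on the vectors $\mathbf e\,\psi_{abc}$ with $a\le d-d_1$, the type 2 vectors being omitted. For $\mathbf e\in V_+$ these have degree less than $l$, because $d_1\geq1$. So the block is diagonal with nonzero entries.

The type 1 block is $\Gamma_1$ tensored with the limit of $\mu_1$ in (18), on the vectors $\mathbf e\,Q_1^a\psi_{0bc}$ with $a<d_1$. As $d_1$ is nondecreasing in $d$, for each $\mathbf e$ the set of these triples $(a,b,c)$ is closed under lowering any index. A triangular change of basis therefore replaces the polynomials by the rescaled Hermite–Laguerre products that are orthogonal for the limit of $\mu_1$. The block then splits into nonzero multiples of $\Gamma_1$ and, for $d=1$, of its compression to $V_+$. That compression is the restriction of $(\Gamma_1+\Gamma_1^{-1})/2$, whose eigenvalues are $1$ or $-1/2$. So this block is invertible too.

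The type 2 block consists of copies of the matrix $\chi E'(\psi_c\psi_{c'})$, where $\psi_c=\psi_{0b_cc}$, $b_c=l-2c$ and $0\le c\le l/2$. Setting $q=0$ and $Y=\sin t$ in (17) shows that, on polynomials in $X$ and $u$,

$$
E'(f)=E\left(\tfrac18\partial_X^4f-\tfrac12(g+u\partial_u)\,\partial_X^2f\right). \tag{19}
$$

From $\tilde h_b'=b\tilde h_{b-1}$ and $E(\tilde h_b^2)=(-1)^bb!$ we obtain

$$
\frac{E(\partial_X^2(\tilde h_b^2))}{E(\tilde h_b^2)}=-2b,\qquad
\frac{E(\partial_X^4(\tilde h_b^2))}{E(\tilde h_b^2)}=6b(b-1),\qquad
\frac{E(\partial_X^2(\tilde h_b\tilde h_{b-2}))}{E(\tilde h_b^2)}=1 .
$$

In the variable $u$ we have $E(u\partial_uf)=E((u-\beta)f)$ and

$$
(u-\beta)L_c=L_{c+1}+2cL_c+c(c+\beta-1)L_{c-1}.
$$

So the matrix is tridiagonal. After row $c$ is divided by $E(\psi_c^2)$, its diagonal entries $\mathsf a_c$ and the products $\mathsf p_c$ of its entries $(c,c+1)$ and $(c+1,c)$ are

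$$
\mathsf a_c=b_c\left(\tfrac34(b_c-1)+g+2c\right),\qquad
\mathsf p_c=\tfrac14b_c(b_c-1)(c+1)(g-1+c). \tag{20}
$$

Its determinant is the product of the pivots $\mathsf r_0=\mathsf a_0$, $\mathsf r_{c+1}=\mathsf a_{c+1}-\mathsf p_c/\mathsf r_c$.

We claim that $\mathsf r_c\ge b_c(g+c)$ whenever $b_c\ge1$. This holds for $c=0$. If it holds for $c$, and $b_{c+1}\geq1$, then

$$
\mathsf p_c/\mathsf r_c\le\tfrac14(b_c-1)(c+1)\le\tfrac12b_{c+1}(c+1).
$$

Since $\mathsf a_{c+1}\ge b_{c+1}(g+2c+2)$, the claim follows for $c+1$. For odd $l$ all pivots are thus positive. For even $l$ there remains the last one, with $b_{l/2}=0$:

$$
\mathsf r_{l/2}=-\frac{l\,(g-2+l/2)}{4\,\mathsf r_{l/2-1}} . \tag{21}
$$

It is nonzero because $g>0$ and $g\ne1$. This proves (I). Note that (21) vanishes for $l=2$, $g=1$, in agreement with the cancellation that makes the classical determinant entire.

We return to the billiard. The product of $\det(\mathcal K_j^{[l]}-\lambda\Pi_l)$ over $j<k$ and over the eigenvalues $\lambda$ of $M(w)$ is a polynomial in $(w,s)$, nonzero by (I). It remains nonzero after the substitution $w=e^{(\sqrt3-2)s}$, since the lowest power of $w$ dominates as $s\to+\infty$. Hence, for all $s$ outside a discrete set,

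$$
G_k(\lambda,s,0)=0\quad\Longrightarrow\quad G_j(\lambda,s,0)\ne0\ \text{ for all }j<k. \tag{22}
$$

Choose a purely imaginary $s_*$ for which (22) holds, and an eigenvalue $\lambda_*$ of the corresponding $M(w)$. It is nonzero because $|w|\sigma^{\gamma+k}<1$. For $z=z_0$, the solutions $s'$ of $\lambda_k=\lambda_*$ are spaced by $2\pi\mathrm i/(R-2)$. By (14) they lie on a line $\operatorname{Re}s=s_k+O(1/R)$, which approaches the imaginary axis. So any fixed neighborhood of $s_*$ contains at least $\mathrm{const}\cdot R$ of them.

Near such a point put $s=s'+x/(R-2)$, so that $D_k=G_k(\lambda_*e^x,s,\epsilon)$. The function $G_k(\lambda_*e^x,s_*,0)$ has an isolated zero at $x=0$. Fix a small circle around $x=0$, then take the neighborhood of $s_*$ small and $R$ large. Rouché's theorem gives a zero of $D_k$ inside each circle. At these zeros $D_j\ne0$ for $j<k$, by (22) and continuity. Also $D_j\neq0$ for $j>k$, because $\operatorname{Re}s>s_{k+1}$ by (14). The zeros are unshared, and (B) is proved.

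To reach all spacings we need analyticity in $R$. Let $\mathcal I\subset(4/\sqrt3,\infty)$ be a compact interval that extends into the range where (13) holds. For $R\in\mathcal I$, the flight lengths $\ell_i$ and the numbers $\cos\phi_i$ of all cycles are bounded above and away from zero.

A cycle is a critical point of the length as a function of the bounce positions. After its rows and columns are divided by $\cos\phi_i$, the Hessian has diagonal entries $1/\ell_{i-1}+1/\ell_i+2/\cos\phi_i$ and neighboring entries of modulus $1/\ell_{i-1}$ and $1/\ell_i$. Its inverse is therefore bounded in the supremum norm, uniformly over cycles. Moreover $|\Lambda|=\prod_i(1+\ell_i\omega_i)$, where the wavefront curvatures $\omega_i\ge2$ satisfy the uniformly contracting recursion

$$
\omega_{i+1}=\frac{\omega_i}{1+\ell_i\omega_i}+\frac2{\cos\phi_{i+1}} .
$$

The implicit function theorem in the supremum norm now continues all $T_p/n_p$ and $\log|\Lambda_p|/n_p$ to one connected complex neighborhood $\Omega$ of $\mathcal I$. If $\Omega$ is thin enough, they have modulus at most $A$ and real part at least $1/A$ there.

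By (3), the coefficients of $D_j$ are then holomorphic in $R\in\Omega$ and satisfy $|C_n|\le e^{An(1+|s|)}$. They obey the stronger bound (13) on a real subinterval, which has positive harmonic measure. The two-constants theorem extends (13), with a larger $A$, to every compact subset of $\Omega$. Thus each $D_j$ is holomorphic for $(z,s,R)\in\mathbb C^2\times\Omega$, and locally uniformly in $R$

$$
\log|D_j|\le A\,(1+|s|+\log^+|z|)^4. \tag{23}
$$

This growth bound controls the escape of zeros to infinity as $R$ varies. Statements of the following kind belong to the classical theory of families of entire functions [15,16]. We include a proof of the form we need.

**(II)** *Let $\Omega\subset\mathbb C$ be a domain and $f(\rho,x)$ a holomorphic function on $\Omega\times\mathbb C$. Suppose that $f(\rho,0)$ never vanishes and that $\log|f|\le A(1+|x|)^4$ locally uniformly in $\rho$. Let $\mathcal Y$ be a union of irreducible components of $\{f=0\}$. For each integer $J\geq0$, the set of $\rho$ over which $\mathcal Y$ has at most $J$ points is either discrete or all of $\Omega$.*

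For $n\ge6$ let $\Sigma_n(\rho)$ be the sum of $x^{-n}$ over the points of $\mathcal Y$ above $\rho$, counted with the local degree of the projection. By Jensen's formula there are $O(r^4)$ such points with $|x|\le r$. So the sum converges locally uniformly and is continuous.

The growth bound and the mean value inequality in $x$ show that $\big|\log|f|\big|$ has integral $O(r^6)$ over the region where $|x|\le r$ and $\rho$ lies in a compact set. By the Poincaré–Lelong formula, the area of $\mathcal Y$ in such a region is also $O(r^6)$. Take a test function $\varphi(\rho)$ and a smooth cutoff $\varphi_1$ equal to 1 near the origin. Stokes' theorem on $\mathcal Y$, applied to $\varphi(\rho)\varphi_1(x/r)x^{-n}d\rho$, gives

$$
\int_{\mathcal Y}\varphi_1(x/r)\,x^{-n}\,\bar\partial\varphi\wedge d\rho=O(r^{5-n}).
$$

Letting $r\to\infty$ shows that $\bar\partial\Sigma_n=0$, so $\Sigma_n$ is holomorphic.

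The series $\sum_{n\geq0}\Sigma_{6+n}x^n$ defines a meromorphic function with a simple pole at each point of the fiber and no other poles. By Kronecker's theorem, the number of these points is the rank of the Hankel matrix $(\Sigma_{6+a+b})_{a,b\ge0}$. The rank is at most $J$ exactly when all minors of order $J+1$ vanish. These minors are holomorphic in $\rho$, which proves (II).

Apply (II) to $D_k(z_0,s)$ with $\rho=R$, measuring $x$ from a large real value of $s$ at which (3) converges throughout $\Omega$. Let $\mathcal Y$ be the union of those components on which no other $D_j$ vanishes identically. It contains every unshared zero, and all but countably many of its points are unshared.

Given $J$, take $\mathcal I$ so long that, by the proof of (B), some fiber has more than $J$ points. Then $D_k$ has more than $J$ unshared zeros for all but countably many $R\in\mathcal I$. Let $\mathcal E$ be the union of the exceptional sets over $J$, over $k$, and over an exhausting sequence of intervals. For $R\notin\mathcal E$, every $D_k(z_0,\cdot)$ has infinitely many unshared zeros. This gives the first part of (A).

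Now fix $R\notin\mathcal E$ and apply (II) to $D_k(z,s)$ with $\rho=s$, $x=z$ and $J=0$. The corresponding set $\mathcal Y$ is nonempty, so $D_k(\cdot,s)$ has an unshared zero for all but countably many $s$. For these $s$ the series (2) has a finite radius of convergence. This completes (A).

For (C), recall that a cycle of the unreduced repeller has $\operatorname{sign}\Lambda_p=(-1)^{n_p}$. With $z=(-1)^k$ and $s$ real, the weights in $1/\zeta_k$ are therefore positive. The quantities $T_p$ and $\log|\Lambda_p|$ are sums along the cycle of Hölder functions on a mixing subshift of finite type [5,12]. For such weights the Euler product has a simple zero at its abscissa of convergence [17]. So $s_k$ is a simple zero of $D_k$, and no $D_j$ with $j>k$ vanishes there.

The function $s_k(R)$ is continuous by the uniform bounds above. Being a simple zero, it is real analytic. It remains to show that the real analytic function $\prod_{j<k}D_j((-1)^k,s_k(R))$ is nonzero for large $R$.

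By (14), the point $(\lambda_k,s_k,\epsilon)$ tends to $(1+\sigma^{\gamma+k},0,0)$. The number $1+\sigma^{\gamma+k}$ is a simple eigenvalue of $M(1)$ in the regular representation. Indeed, it occurs in exactly one of the two one-dimensional components, and the triangle inequality excludes it from the two-dimensional ones, where $\Gamma_1$ fixes no nonzero vector.

Near the limit point the equation $G_k=0$ therefore defines a holomorphic function $\lambda(s,\epsilon)$. Put

$$
H(s,\epsilon)=\prod_{j<k}G_j(\lambda(s,\epsilon),s,\epsilon).
$$

By (22), $H(\cdot,0)$ is not identically zero. By the Weierstrass and Puiseux theorems, the zeros of $H$ near the origin lie on finitely many branches, each of the form $s=0$ or $s\sim\mathrm{const}\cdot\epsilon^r$ with $r$ rational. But $s_k\sim(\gamma+k)\,\epsilon\log\epsilon$ lies on none of them for small $\epsilon>0$. This proves (C).

The consequences for the quantum weight can be read from (5). For the unreduced Dirichlet problem, (C) gives a double pole of $1/\zeta_0$ and a simple pole of $Z$ at $s_1$, the pattern seen numerically in ref. [3]. Meanwhile $F$ is holomorphic in the strictly larger half-plane $\operatorname{Re}s>s_2$. In every symmetry subspace and for either boundary condition, (B) shows that the ratio of the depths to which $F$ and $Z$ are analytic tends to $5/3$ as $R\to\infty$.

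On the other hand $F$ has $e_2=-1$. For $R\notin\mathcal E$ it has infinitely many poles, and the falloff $C_n\approx\Lambda^{-n^{3/2}}$ suggested in ref. [4] fails at all but countably many wave numbers. The product $1/(\zeta_0\zeta_1^2)$ has $e_1=0$ and $e_2=-4$, so it shares with $F$ a pole at each unshared zero of $D_2$. This is consistent with the apparent common pole in fig. 2 of ref. [4], which the numerics there could not tell from a preasymptotic effect.

To summarize, for all but countably many spacings a product of 3-disk dynamical zeta functions with quantum weights is entire only when (4) exhibits it as a product of the determinants $D_k$. An entire product with $m_0=1$ is then $D_0$ times an entire function, and its multiplicities satisfy

$$
m_k\ \ge\ \left\lfloor (k+2)^2/4\right\rfloor=1,\,2,\,4,\,6,\,9,\ldots
$$

The Cvitanović–Vattay determinant is thus the smallest entire one in this family. Its extraneous zeros, found numerically in ref. [18], are zeros of every entire alternative with $m_0=1$. The argument does not identify the exceptional spacings, so it does not certify any particular value such as $R=3$ or $R=6$.
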